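# EXACT CONDITIONS FOR SAMPLED-DATA BOUNDARY FEEDBACK CONTROL OF 1-D HYPERBOLIC SYSTEMS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which linear boundary feedback laws for 1-D linear hyperbolic systems with non-local terms remain exponentially stabilizing in the sup-norm under Zero-Order-Hold (ZOH) on all sufficiently fast sampling schedules. As the maximum sampling period tends to zero, the worst-case growth rate tends to the larger of two numbers. One is the growth rate of the continuous-time closed loop. The other depends only on the singular part of the impulse response of the loop, and it is computed from the boundary matrices, the travel times and the diagonal source terms. When the second number is positive, there is an arbitrarily fast schedule along which the total variation of the control grows exponentially. The formula is proved for a general class of linear infinite-dimensional systems with finitely many inputs.

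## 1. Introduction

The usual way to implement a continuous-time feedback law is to sample it and hold each sample until the next one arrives. This is called emulation. For linear finite-dimensional systems it preserves exponential stability whenever sampling is fast enough, periodic or not (see [20]). In infinite dimensions it can fail [22]. For periodic sampling and compact feedback, Logemann, Rebarber and Townley [18] proved that it works if the control operator is bounded or the semigroup is analytic. Related results treat Riesz spectral systems [23], Lipschitz systems [14], event-triggered implementations [2] and Lyapunov conditions on Banach spaces [3].

Karafyllis and Krstic [13] pointed out that PDE control lacked a general emulation theorem for boundary feedback and arbitrary schedules. They proved one for the backstepping controller of [15] for a scalar transport equation with non-local terms, and they treated parabolic equations in [12]. Davó, Bresch-Pietri, Prieur and Di Meglio [9] obtained a result for $2\times2$ backstepping, and event-triggered static feedback was studied in [10]. These results for hyperbolic systems are sufficient conditions for particular designs. They do not say which designs fail. The question is most delicate for the widely used laws that contain boundary values of the state.

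The present paper gives a necessary and sufficient condition for $n\times n$ hyperbolic systems with local and non-local couplings, reflections, and feedback laws containing both boundary values and integrals. It also identifies the decay rate that fast sampling can guarantee. Three consequences are the following.

* If no sampled boundary value is fed directly to a boundary, emulation always works and recovers the continuous-time rate in the limit.
* For static boundary feedback with gain matrix $C$ and distinct travel times, emulation works exactly when the matrix of absolute values of $C$, weighted by the diagonal source terms, has spectral radius less than one.
* A feedback law can dissipate energy, be stable for every constant sampling period, and yet become unstable when every third sample is lost, however fast the sampling.

The closest earlier results concern other perturbations. Robustness to small constant delays is governed by the high-frequency behavior of the transfer function [19]; see [1] for $2\times2$ hyperbolic systems. Difference equations with switching coefficients are characterized in [4]. Norms of $\ell^1$ type govern robustness to general time-varying perturbations [8], whereas here only the sampling times are free. We borrow three ideas. The reduction of a hyperbolic loop to an integral equation is used in [11,13]. Coron and Nguyen [6] used state-dependent speeds to separate paths that have equal total delay. Extremal norms for the $p$-radius of a family of matrices are studied in [21].

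Section 2 states the results and Section 3 proves them. Section 4 contains three examples, and Section 5 lists what remains open.

**Notation.**

* $\Re_+:=[0,+\infty)$. We write $|\cdot|$ for the Euclidean norm and the induced matrix norm, $\rho(A)$ for the spectral radius, and $A^{\rm abs}$ for the matrix with entries $|A_{ij}|$.
* $\mathcal B$ is the space of locally bounded Borel functions $\Re_+\to\Re^m$. They are defined at every point and extended by zero to $t<0$.
* A *measure* is a vector- or matrix-valued Borel measure $\alpha$ on $\Re_+$ whose variation $|\alpha|$ is finite on bounded sets. We set $\|\alpha\|_\omega:=\int e^{-\omega s}|\alpha|(ds)$ and $(\alpha*v)(t):=\int\alpha(ds)v(t-s)$. The symbol $\delta_r$ is the unit mass at $r$, $\delta:=I\delta_0$, and $\perp$ means mutual singularity.
* $\mathcal S_T$ is the set of *schedules* $0=\tau_0<\tau_1<\dots$ with $\tau_i\to+\infty$ and $\tau_{i+1}-\tau_i\le T$ for all $i$.

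## 2. Main Results

We consider, for $(t,z)\in\Re_+\times[0,1]$, the system

$$\frac{\partial y}{\partial t}+\Lambda(z)\frac{\partial y}{\partial z}=\Sigma(z)y+g(z)y_{out}(t)+\int_0^1f(z,s)y(t,s)ds+b(z)u(t),\tag{2.1}$$

$$y_{in}(t)=Ky_{out}(t)+\int_0^1p(s)y(t,s)ds+Bu(t),\tag{2.2}$$

with $y\in\Re^n$ and $u\in\Re^m$, together with the feedback functional

$$Fy=Cy_{out}+\int_0^1k(s)y(s)ds.\tag{2.3}$$

Here $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$, and each $\lambda_j\in C^1([0,1])$ has no zeros. The inflow end $z_j$ of $y_j$ is $0$ if $\lambda_j>0$ and $1$ otherwise. The vectors $y_{in},y_{out}$ collect the values of the components at their inflow and outflow ends. The coefficients $\Sigma,g,f,b,p,k$ are bounded Borel functions, and $K,B,C$ are constant matrices. For $i\ne j$ we assume that either $\Sigma_{ij}\equiv0$ or $\lambda_i(z)\neq\lambda_j(z)$ for all $z$. The problem of [13] is a case with $n=m=1$ and $K=C=0$.

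A *solution* is a locally bounded Borel function that satisfies (2.2) for every $t\ge0$ and satisfies (2.1) in integrated form along every characteristic. The state $y[t]$ consists of the functions $y_j(t,\cdot)$ on $[0,1]\setminus\{z_j\}$. The state space $X$ is the space of all such $n$-tuples of bounded Borel functions, with norm $\max_j\sup_z|y_j(z)|$.

Our first two theorems use only three properties of this system. Let $X$ now be any real Banach space, let $F:X\to\Re^m$ be bounded and linear, and let $x(t)=\phi(t,x_0,u)$ be the state produced by $x_0\in X$ and $u\in\mathcal B$. We assume the following.

**(H1)** $\phi(t,\cdot,\cdot)$ is linear, $\phi(0,x_0,u)=x_0$, and $\phi(t+s,x_0,u)=\phi(t,\phi(s,x_0,u),u(s+\cdot))$.

**(H2)** For each $L>0$ there is $c_L$ such that $\|\phi(t,x_0,u)\|\le c_L(\|x_0\|+\sup_{0\le s<t}|u(s)|)$ for $t\le L$.

**(H3)** The function $f_0(t):=F\phi(t,x_0,0)$ is Borel for each $x_0$. There is an $m\times m$ measure $\mu$ with $\mu(\{0\})=0$ such that $F\phi(t,0,u)=(\mu*u)(t)$.

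The measure $\mu$ is the impulse response of the loop. No stability of the open loop is assumed. We compare the continuous-time law $u(t)=Fx(t)$ with the sampled-data law

$$u(t)=u_i:=Fx(\tau_i)+d_i,\qquad t\in[\tau_i,\tau_{i+1}),\tag{2.4}$$

where the $d_i$ are measurement errors. Both loops have unique solutions (Fact I below). Consider the estimate

$$\|x(t)\|\le Ge^{\omega t}\|x_0\|\quad\text{for all }t\ge0,\ x_0\in X.\tag{2.5}$$

Let $\omega_c$ be the infimum of the $\omega$ for which (2.5) holds, with some $G$, for the continuous-time loop. Let $\omega(T)$ be the infimum of the $\omega$ for which (2.5) holds for (2.4) with $d_i\equiv0$, with one $G$ for all schedules in $\mathcal S_T$. We say that *emulation works* if $\omega(T)<0$ for some $T>0$. This is the stability notion of [13].

Write $\mu=\mu_a+\mu_s$, with $\mu_a$ absolutely continuous and $\mu_s$ singular with respect to Lebesgue measure. Write $\mu_s(ds)=M(s)\eta(ds)$, where $\eta=|\mu_s|$ and $|M|=1$. Set $Z_0:=1$ and

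$$Z_k(\omega):=\int|M(s_1)\cdots M(s_k)|\,e^{-\omega(s_1+\dots+s_k)}\eta(ds_1)\cdots\eta(ds_k),\tag{2.6}$$

$$Z(\omega):=\sum_{k\ge0}Z_k(\omega),\qquad\omega_s:=\inf\{\omega:Z(\omega)<+\infty\}.\tag{2.7}$$

Since $Z_{k+l}\le Z_kZ_l$, the sum $Z(\omega)$ is finite exactly when $Z_1(\omega)<+\infty$ and $\lim_kZ_k(\omega)^{1/k}<1$. For a finite sum of atoms, this limit is the unnormalized 1-radius of the weighted atoms [21].

**Theorem 2.1:** *Assume (H1)–(H3) and put $\omega_*:=\max(\omega_c,\omega_s)$.*

*(a) For every $\omega>\omega_*$ there exist $T,G>0$ such that, for every schedule in $\mathcal S_T$, every $x_0$ and every sequence $d_i$, the solution under (2.4) satisfies*

$$\|x(t)\|\le G\Big(e^{\omega t}\|x_0\|+\max_{\tau_i\le t}e^{\omega(t-\tau_i)}|d_i|\Big),\qquad t\ge0.\tag{2.8}$$

*(b) $\omega(T)\ge\omega_*$ for every $T>0$.*

*Consequently $\lim_{T\to0^+}\omega(T)=\max(\omega_c,\omega_s)$, and emulation works if and only if $\omega_c<0$ and $\omega_s<0$.*

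The obstruction is also visible on a single trajectory without measurement errors.

**Theorem 2.2:** *Assume (H1)–(H3) and let $\omega<\omega_s$. For every $T>0$ there exist a schedule in $\mathcal S_T$ and $x_0\in X$ such that the control (2.4) with $d_i\equiv0$ satisfies*

$$\sum_{i\ge1}e^{-\omega\tau_i}|u_i-u_{i-1}|=+\infty.$$

*In particular, if $0<\omega<\omega_s$, the total variation $V(t)$ of $u$ on $[0,t]$ satisfies $\limsup_{t\to+\infty}t^{-1}\ln V(t)\ge\omega$.*

For the hyperbolic system, define

$$r_j:=\int_0^1\frac{dz}{|\lambda_j(z)|},\qquad\gamma_j:=\exp\int_0^1\frac{\Sigma_{jj}(z)}{|\lambda_j(z)|}dz,\qquad D:=\mathrm{diag}(\gamma_1\delta_{r_1},\dots,\gamma_n\delta_{r_n}).$$

**Theorem 2.3:** *System (2.1)–(2.3) satisfies (H1)–(H3), and*

$$\mu_s=\sum_{l\ge0}CD*(KD)^{*l}B=:\sum_rA_r\delta_r.\tag{2.9}$$

*Thus $\omega_s$ does not depend on $g,f,b,p,k$ or on the off-diagonal entries of $\Sigma$. The numbers $\omega_c$ and $\omega(T)$ are unchanged if (2.5) is required only for $C^\infty$ initial data.*

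**Corollary 2.4:** *Suppose that $\omega_c<0$ for (2.1)–(2.3).*

*(i) If $BC=0$, then emulation works and $\omega(T)\to\omega_c$ as $T\to0^+$.*

*(ii) If $K=0$, $B=I$ and the $r_j$ are distinct, then emulation works if and only if $\rho\big(C^{\rm abs}\mathrm{diag}(\gamma_j)\big)<1$.*

*(iii) If $m=1$, then emulation works if and only if $\sum_r|A_r|e^{\varepsilon r}<1$ for some $\varepsilon>0$.*

The proofs rest on three ideas.

**Idea 1:** The sampling error is not small, because $\mu_s$ transmits jumps. We therefore invert the sampled singular loop exactly. The remainder passes through an integrable kernel, and sampling changes the output of such a kernel only slightly.

**Idea 2:** In continuous time, paths through the loop with equal total delay can cancel. A singular measure is singular to almost all of its translates, so fine and generic sampling prevents this cancellation. This is why the norm in (2.6) is inside the integral.

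**Idea 3:** The jumps of the control and the influence of past measurement errors obey the same recursion, up to transposition and time reversal. One construction therefore gives both lower bounds.

**Remark 2.5:**

**(i)** The main theorem of [13] corresponds to $\omega_c=\omega_s=-\infty$. Finite-time stability in continuous time does not by itself give arbitrarily fast sampled-data decay (Example 4.1).

**(ii)** The condition in Corollary 2.4(ii) with $\gamma_j=1$ is the classical sufficient condition for $C^1$ stability of quasilinear systems [16]. The weaker dissipativity condition of [5] is not enough under sampling (Example 4.2).

**(iii)** The proof of Theorem 2.1(a) with $d_i\equiv0$ applies verbatim to $u(t)=Fx(\pi(t))$ for any Borel function $\pi$ with $\max(0,t-T)\le\pi(t)\le t$. A loop therefore tolerates all fast schedules if and only if it tolerates all small time-varying delays, in the sense of (2.5).

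**(iv)** Suppose that $\phi$ comes from a $C_0$-semigroup with a control operator that is $L^p$-admissible for some $p<\infty$. Then (H1)–(H3) hold and $\mu$ has a density, so $\omega_s=-\infty$.

## 3. Proofs of the Main Results

Facts I–IV are stated under (H1)–(H3). For a schedule $\{\tau_i\}$, let $\pi(t):=\tau_i$ on $[\tau_i,\tau_{i+1})$, let $\pi(t):=t$ for $t<0$, and put $Sv:=v\circ\pi$. Let $d(t):=d_i$ on $[\tau_i,\tau_{i+1})$. Then (2.4) reads

$$u=S(\mu*u+f_0+d).\tag{3.1}$$

For a horizon $L>0$ we use the norm $|v|_\omega:=\sup_{0\le t\le L}e^{-\omega t}|v(t)|$. In this norm, convolution with $\alpha$ has operator norm at most $\|\alpha\|_\omega$. The letter $c$ denotes constants that do not depend on the schedule or the data.

**Fact I:** *(a) The series $W:=\sum_{k\ge0}\mu^{*k}$ defines a measure. For $e\in\mathcal B$, the loop $u=Fx+e$ has the unique solution $u=W*(f_0+e)$. Equation (3.1) also has a unique solution. On each bounded time interval, $u$ and $x$ are bounded by $c(\|x_0\|+\sup|e|)$ in the first case and by $c(\|x_0\|+\sup|d|)$ in the second.*

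*(b) If $\omega>\omega_c$, then $\|W\|_\omega<+\infty$, and the solution of $u=Fx+e$ satisfies*

$$\|x(t)\|\le ce^{\omega t}\Big(\|x_0\|+\sup_{s\le t}e^{-\omega s}|e(s)|\Big),\qquad t\ge0.\tag{3.2}$$

**Proof of Fact I:** Since $\mu(\{0\})=0$, for each $L$ there is $\beta\ge0$ with

$$\int_{(0,L]}e^{-\beta s}|\mu|(ds)\le1/2.\tag{3.3}$$

The operator $S$ has norm at most one for $|\cdot|_\beta$. Part (a) follows from the Neumann series and (H2).

For (b), let $\Phi$ be the time-one map of the continuous-time loop. By (H1) and (a),
$$\|x(j+1)-\Phi x(j)\|\le c\sup_{[j,j+1]}|e|.$$
Also $\|\Phi^j\|\le ce^{\omega_1j}$ for $\omega_1\in(\omega_c,\omega)$. Summing a geometric series gives (3.2) at integer times, and (a) gives it in between. For $x_0=0$ we obtain $|W*e|_\omega\le c|e|_\omega$ for all $e$ and $L$. Choosing the signs of $e$ to match those of one entry of $W$ at a time gives $\|W\|_\omega<+\infty$. ◁

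We write $u_c:=W*f_0$ for the continuous-time control.

**Fact II:** *Suppose that $Z(\omega)<+\infty$. Define $R:=\sum_{k\ge0}\mu_s^{*k}$ and $R_\tau:=\sum_{k\ge0}(S\mu_s)^kS$, where measures act by convolution. There is $T_0>0$ such that, for schedules in $\mathcal S_{T_0}$, both series converge in operator norm for $|\cdot|_\omega$, with bounds independent of $L$ and of the schedule. If $\kappa$ is an absolutely continuous measure with $\|\kappa\|_\omega<+\infty$, then for schedules in $\mathcal S_T$, $T\le T_0$,*

$$|(R_\tau-R)(\kappa*v)|_\omega\le\epsilon(T)|v|_\omega,\tag{3.4}$$

*where $\epsilon(T)$ is independent of $L$ and of the schedule, and $\epsilon(T)\to0$ as $T\to0^+$.*

**Proof of Fact II:** By submultiplicativity, $Z_k(\omega)\le c\vartheta^k$ for some $\vartheta<1$. Choose $T_0$ with $\vartheta e^{|\omega|T_0}<1$. We have

$$[(S\mu_s)^kSv](t)=\int M(s_1)\cdots M(s_k)\,v(t_k)\,\eta(ds_1)\cdots\eta(ds_k),$$

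where $t_0=\pi(t)$ and $t_l=\pi(t_{l-1}-s_l)$. The same formula gives $(\mu_s^{*k}*v)(t)$ if $t_k$ is replaced by $t-s_1-\dots-s_k$. Moreover

$$0\le t-s_1-\dots-s_k-t_k\le(k+1)T.$$

The terms of both series therefore have norm at most $Z_k(\omega)e^{|\omega|(k+1)T}$, which is summable.

Identify $\kappa$ with its density, extended by zero, and put

$$\chi(h):=\sup_{0\le r\le h}\int e^{-\omega s}|\kappa(s-r)-\kappa(s)|ds.$$

Then $|(\kappa*v)(t-r)-(\kappa*v)(t)|\le e^{\omega t}\chi(h)|v|_\omega$ for $0\le r\le h$ and $t\le L$. Hence (3.4) holds with

$$\epsilon(T):=\sum_{k\ge0}Z_k(\omega)\chi((k+1)T).$$

Translation is continuous in $L^1$, so $\chi(h)\to0$ as $h\to0^+$. Also $\chi(h)\le(1+e^{|\omega|h})\|\kappa\|_\omega$. Dominated convergence gives $\epsilon(T)\to0$. ◁

The next two facts prepare the lower bounds. For a seminorm $q$ on $\Re^m$, put

$$(\mathcal Lq)(x):=\int q(M(s)x)e^{-\omega s}\eta(ds)\in[0,+\infty].$$

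**Fact III:** *If $Z(\omega)=+\infty$, there exist a seminorm $q\le|\cdot|$ and a vector $v$ with $q(v)>0$ such that either $(\mathcal Lq)(v)=+\infty$ or $\mathcal Lq\ge q$ on $\Re^m$.*

**Proof of Fact III:** Let $q_k:=\mathcal L^k|\cdot|$ and let $e_1,\dots,e_m$ be the standard basis. Then $q_k\le Z_k|\cdot|$ and $\sum_aq_k(e_a)\ge Z_k$. If $Z_1=+\infty$, take $q=|\cdot|$ and a suitable $v=e_a$.

Otherwise, the radius of convergence $t_*$ of $\sum Z_kt^k$ lies in $(0,1]$. Submultiplicativity gives $Z_k\ge t_*^{-k}$. For $0<t<t_*$, the seminorm $Q_t:=\sum_kt^kq_k$ satisfies

$$Q_t=|\cdot|+t\mathcal LQ_t,$$

and $c_t:=\max_{|x|=1}Q_t(x)\to+\infty$ as $t\uparrow t_*$. The seminorms $Q_t/c_t$ are 1-Lipschitz. Along a sequence $t\uparrow t_*$ they converge locally uniformly to a seminorm $q$ with $\max_{|x|=1}q(x)=1$. Since $Z_1<+\infty$, dominated convergence gives $q=t_*\mathcal Lq\le\mathcal Lq$. ◁

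**Fact IV:** *Suppose that $Z(\omega)=+\infty$. There is $v\in\Re^m$ with the following property. For every $T>0$ and every $\Re^m$-valued measure $\xi\perp\eta$, there is a schedule $\{\theta_j\}\in\mathcal S_T$ for which the vectors*

$$J_0=v,\qquad J_j=\xi(I_j)+\sum_{i<j}\mu(I_j-\theta_i)J_i,\qquad I_j:=(\theta_{j-1},\theta_j],\tag{3.5}$$

*satisfy $\sum_je^{-\omega\theta_j}|J_j|=+\infty$.*

**Proof of Fact IV:** Take $q,v$ from Fact III and put $\varepsilon:=q(v)/4$.

*Step 1: two properties of measures.* Let $\eta_\theta:=\eta(\cdot-\theta)$.

**(P1)** For every measure $\zeta$, we have $\eta_\theta\perp\zeta$ for almost every $\theta$.

Indeed, let $E$ be a Lebesgue null Borel set that carries $\eta$. Fubini's theorem gives $\int|\zeta|(E+\theta)d\theta=0$.

For an $\Re^m$-valued measure $\zeta$ on a bounded interval $(a,a']$, put
$$N(\zeta):=\int e^{-\omega\theta}q\Big(\frac{d\zeta}{d|\zeta|}\Big)d|\zeta|.$$
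This functional is additive on mutually singular measures.

**(P2)** For partitions $a=t_0<\dots<t_l=a'$, the sums $\sum_ie^{-\omega t_i}q(\zeta((t_{i-1},t_i]))$ tend to $N(\zeta)$ as the mesh tends to zero.

This follows from uniform continuity if $\zeta$ has a continuous density with respect to a finite positive measure. In general, approximate $d\zeta/d|\zeta|$ in $L^1(|\zeta|)$ by continuous functions. Both the sums and $N$ change by at most a fixed multiple of the approximation error.

*Step 2: a bound valid for all schedules.* Take $\beta$ from (3.3). On $I_j$ we have $e^{-\beta\theta_j}\le e^{-\beta\theta}$. Thus (3.5) gives

$$\sum_{\theta_j\le L}e^{-\beta\theta_j}|J_j|\le|v|+|\xi|((0,L])+\frac12\sum_{\theta_i\le L}e^{-\beta\theta_i}|J_i|.$$

Hence $\sum_{\theta_j\le L}|J_j|\le H(L)$, where $H(L)$ does not depend on the schedule. For each integer $k\ge0$, we can therefore fix in advance $h_k\in(0,\min(1,T))$ such that

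$$e^{|\omega|(k+2)}H(k+2)\,|\mu|((0,h_k])\le2^{-k-1}\varepsilon.\tag{3.6}$$

*Step 3: the construction.* We build the schedule on successive windows $V_l=(a_l,a_{l+1}]$, starting from $a_0=\theta_0=0$. We keep $\xi$ and all the translates $\eta_{\theta_i}$ pairwise singular.

Suppose that the sampling times up to and including $a_l$ have been chosen, and let $k=\lfloor a_l\rfloor$. By (P1), we can choose the sampling time $a_{l+1}\in(a_l+h_k/2,a_l+h_k)$ so that pairwise singularity is preserved. Let $\zeta_l$ be the restriction to $V_l$ of

$$\xi+\sum_{\theta_i\le a_l}\mu(\cdot-\theta_i)J_i.$$

This measure does not depend on the sampling times inside $V_l$. Choose those times one at a time, each outside the null set excluded by (P1). By (P2), we can take them dense enough that

$$\sum_{\theta_j\in V_l}e^{-\omega\theta_j}q(\zeta_l(I_j))\ge N(\zeta_l)-2^{-l-1}\varepsilon.\tag{3.7}$$

Only finitely many windows start in each unit interval, so the result belongs to $\mathcal S_T$.

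*Step 4: the estimate.* With $k=\lfloor a_l\rfloor$, put

$$E_l:=e^{|\omega|(k+2)}|\mu|((0,h_k])\sum_{\theta_i\in V_l}|J_i|.$$

The windows that start in $[k,k+1)$ are disjoint subsets of $(0,k+2]$. So (3.6) gives $\sum_lE_l\le\varepsilon$.

For $\theta_j\in V_l$, the difference $J_j-\zeta_l(I_j)$ consists of the terms of (3.5) with $\theta_i\in V_l$. These terms involve $\mu$ only on $(0,h_k]$. Hence

$$\sum_{\theta_j\in V_l}e^{-\omega\theta_j}|J_j-\zeta_l(I_j)|\le E_l.\tag{3.8}$$

The measures $\mu_s(\cdot-\theta_i)J_i$ are singular to each other, to $\xi$, and to the absolutely continuous contributions to $\zeta_l$. Additivity of $N$ gives

$$N(\zeta_l)\ge\sum_{\theta_i\le a_l}\int_{\theta_i+s\in V_l}e^{-\omega(\theta_i+s)}q(M(s)J_i)\,\eta(ds).\tag{3.9}$$

Extending this sum to all $i\ge0$ adds at most $E_l$, since only the terms with $\theta_i\in V_l$ and $s\le h_k$ are new. Combining (3.7)–(3.9) and summing over $l$, we obtain

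$$\sum_{j\ge1}e^{-\omega\theta_j}q(J_j)\ge\sum_{i\ge0}e^{-\omega\theta_i}(\mathcal Lq)(J_i)-3\varepsilon.\tag{3.10}$$

If $(\mathcal Lq)(v)=+\infty$, the left side is infinite. If $\mathcal Lq\ge q$ and the left side were finite, (3.10) would give $0\ge q(v)-3\varepsilon=\varepsilon$, which is false. Since $q\le|\cdot|$, the proof is complete. ◁

**Proof of Theorem 2.1(a):** Fix $\omega>\omega_*$. We omit the convolution sign, and all constants are independent of $L$. Let $P:=\delta-\mu_s$. The measures $P,R,W$ have finite $\|\cdot\|_\omega$, and $PR=RP=\delta$. Since $W(\delta-\mu)=\delta$, we have

$$\kappa:=P(WP-\delta)=PW\mu_a.$$

The first expression shows that $\|\kappa\|_\omega<+\infty$, even if the open loop is unstable. The second shows that $\kappa$ is absolutely continuous. Choose $T\le T_0$ with $\epsilon(T)\le1/2$ in Fact II, and put $\Delta:=R_\tau-R$.

Let $w:=\mu_au+f_0+d$ and $\psi:=\Delta w$. Equation (3.1) reads $u=S(\mu_su+w)$. Iterating it gives $u=R_\tau w=Rw+\psi$. Thus $Pu=w+P\psi$, that is, $(\delta-\mu)u=f_0+d+P\psi$. It follows that

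$$u=Fx+d+P\psi,\qquad u=u_c+Wd+WP\psi.\tag{3.11}$$

Substituting the second identity in $w=Pu-P\psi$ gives $w=P(u_c+Wd)+\kappa\psi$. Therefore

$$\psi=\Delta P(u_c+Wd)+\Delta\kappa\psi.$$

The norm $|\psi|_\omega$ is finite because $L$ is finite. By (3.4) and $|u_c|_\omega\le c\|x_0\|$, we get

$$|\psi|_\omega\le c(\|x_0\|+|d|_\omega).$$

By the first identity in (3.11), $x$ solves the continuous-time loop with $e=d+P\psi$. Estimate (3.2), with $L=t$, yields (2.8). ◁

**Proof of Theorem 2.1(b):** Suppose that (2.5) holds with some $\omega,G$ for all schedules in $\mathcal S_T$, and let $\omega'>\omega$. We show that $\omega_s\le\omega'$ and $\omega_c\le\omega'$.

*Step 1: time reversal.* For $\{\theta_j\}\in\mathcal S_T$ and $I_j=(\theta_{j-1},\theta_j]$, define matrices

$$\Gamma_0=I,\qquad\Gamma_j=\sum_{i<j}\Gamma_i\,\mu(I_j-\theta_i).\tag{3.12}$$

We claim that

$$\sum_je^{-\omega'\theta_j}|\Gamma_j|\le c.\tag{3.13}$$

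Fix an integer $k\ge0$ for which $\mathcal J:=\{j:k\le\theta_j<k+1\}$ is nonempty, and let $N=\max\mathcal J$. Put $\tau_i:=\theta_N-\theta_{N-i}$ for $0\le i\le N$, and extend this to a schedule in $\mathcal S_T$. For $x_0=0$, equation (3.1) reads

$$u_{N-i}=\sum_{i<j\le N}\mu(I_j-\theta_i)u_{N-j}+d_{N-i},\qquad0\le i\le N.$$

Multiplying by $\Gamma_i$, summing and using (3.12), we obtain $u_N=\sum_{j\le N}\Gamma_jd_{N-j}$.

Take $|d_{N-j}|\le1$ for $j\in\mathcal J$, and let all other errors vanish. The errors then act only at times less than one. By Fact I(a), the state is bounded by $c$ up to the first sampling time $\tau\ge1$, and $\tau\le1+T$. From that time on, (2.5) applies to the shifted schedule. Hence $\|x(t)\|\le ce^{\omega t}$ for all $t$.

Since $\tau_N\in[k,k+1)$, and $d_N\neq0$ only if $k=0$, we get $|u_N|\le ce^{\omega k}$. Maximizing each component of $u_N$ over the errors gives $\sum_{j\in\mathcal J}|\Gamma_j|\le ce^{\omega k}$. Summation over $k$ proves (3.13).

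*Step 2: the bound on $\omega_s$.* Transposing $\mu$ does not change $Z$. The vectors $\Gamma_j^{\top}v$ satisfy (3.5) for $\mu^\top$ with $\xi=0$. Fact IV concerns only the measure, so it applies to $\mu^\top$. If $Z(\omega')$ were infinite, it would contradict (3.13). Thus $\omega_s\le\omega'$.

*Step 3: the bound $\|W\|_{\omega'}<+\infty$.* Take $\theta_j=jh$ with $h\le T$, and put $\Gamma^h:=\sum_j\Gamma_j\delta_{jh}$. By (3.13), along a sequence $h\to0$ these measures converge, against continuous functions of compact support, to a measure $\Gamma$ with $\|\Gamma\|_{\omega'}\le c$.

By (3.12), $\Gamma^h$ is obtained from $\delta+\Gamma^h*\mu$ by moving the mass of each $I_j$ to $\theta_j$. For a test function $\varphi$, it follows that

$$\int\varphi\,d\Gamma^h=\varphi(0)I+\int\Gamma^h(d\theta)\int\varphi(\theta+s)\mu(ds)+o(1).$$

The inner integral is continuous and compactly supported in $\theta\in\Re_+$. In the limit, $\Gamma=\delta+\Gamma*\mu$. Hence $\Gamma=W$.

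*Step 4: the bound on $\omega_c$.* Let $(\bar x,\bar u)$ be the solution from $x_0$ with $\tau_i=iT$ and no errors. Then $e:=\bar u-F\bar x$ and $\bar u$ are both bounded by $ce^{\omega t}\|x_0\|$. By Fact I(a), $\bar u=u_c+W*e$. Step 3 now gives $|u_c(t)|\le ce^{\omega't}\|x_0\|$.

Let $\bar\Phi$ be the map $x_0\mapsto\bar x(T)$, so that $\|\bar\Phi^j\|\le Ge^{\omega jT}$. The continuous-time state $x_c$ satisfies

$$x_c((j+1)T)=\bar\Phi x_c(jT)+\phi\big(T,0,u_c(jT+\cdot)-u_c(jT)\big).$$

By (H2), the last term has norm at most $ce^{\omega'jT}\|x_0\|$. Summing a geometric series, and using (H2) between the times $jT$, we obtain $\|x_c(t)\|\le ce^{\omega't}\|x_0\|$. ◁

**Proof of Theorem 2.2:** We have $Z(\omega)=+\infty$. Take $v$ from Fact IV. By (P1), there is $\ell>0$ with $\eta_\ell\perp\mu$ and $|\mu|((0,\ell])<1$. Put

$$u_{-1}:=(\mu((0,\ell])-I)^{-1}v,\qquad\xi(E):=\mu(E+\ell)u_{-1}\quad\text{for }E\subset(0,+\infty).$$

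Then $\xi\perp\eta$. Let $\{\tau_j\}$ be the schedule given by Fact IV. Let $x_0$ be the state reached from zero by applying the constant input $u_{-1}$ for time $\ell$. With $J_i:=u_i-u_{i-1}$, hypotheses (H1) and (H3) give

$$u_j=\mu((0,\tau_j+\ell])u_{-1}+\sum_{0\le i<j}\mu((0,\tau_j-\tau_i])J_i.$$

For $j=0$ this says that $J_0=v$. Subtracting consecutive equations gives (3.5). Fact IV now yields the divergence of the series. If $0<\omega_1<\omega$ and $V(t)=O(e^{\omega_1t})$, the series would converge, which proves the last assertion. ◁

**Proof of Theorem 2.3:** Let $r_j(z):=\int_{z_j}^zds/\lambda_j(s)$ be the travel time from $z_j$ to $z$. Fix $t_0<\min_jr_j$. On $[0,t_0]\times[0,1]$, the integrated equations have the form

$$y=\mathcal Ty+(\text{terms linear in }y_0\text{ and }u).$$

Here $(\mathcal Ty)_j(t,z)$ is the integral, along the backward characteristic, of the terms on the right of (2.1) that contain $y$. When $r_j(z)\le t$, it also includes the $j$-th component of $Ky_{out}+\int py$ at time $t-r_j(z)$.

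Let $\|y\|$ be the sup-norm and put $[y]:=\sup_t\big(|y_{out}(t)|+\int_0^1|y(t,s)|ds\big)$. Then

$$\|\mathcal Ty\|\le c(t_0\|y\|+[y]),\qquad[\mathcal Ty]\le ct_0\|y\|.$$

The second inequality holds because $\{z:r_j(z)\le t_0\}$ has length $O(t_0)$ and excludes the outflow end. So $\|\mathcal T^2\|\le ct_0$. For small $t_0$ the Neumann series gives a unique solution, which extends step by step to all times. The state $y[t]$ involves $u$ only at times before $t$, because the inflow ends are excluded. This proves (H1) and (H2).

The solution is Borel, and so is $f_0$. By dominated convergence in the Neumann series, each value $y(t,z)$ and $Fy[t]$ is sequentially continuous under bounded pointwise convergence of $(y_0,u)$. Therefore

$$\mu(E)v:=F\phi(t,0,\mathbf 1_{t-E}v),\qquad E\subset(0,t],$$

is countably additive in $E$. By (H1) it does not depend on $t$. Approximation by simple functions gives (H3).

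The same continuity holds for both closed loops. For fixed $G$ and $\omega$, the initial states in the unit ball for which $\|y[t]\|\le Ge^{\omega t}$ thus form a set closed under pointwise sequential limits. If this set contains the smooth functions in the ball, it contains the Borel ones. This proves the assertion about smooth data.

It remains to identify $\mu_s$. Form the reduced system by deleting $g,f,b,p,k$ and the off-diagonal entries of $\Sigma$. From the zero state it satisfies $y_{out}=D*y_{in}$ and $y_{in}=Ky_{out}+Bu$. Its impulse response is therefore the atomic measure $\mu^0$ on the right of (2.9).

Let $u$ vanish outside a Lebesgue null Borel set, and let $y^0$ be the reduced solution from the zero state. There is a null set $E'$, a countable union of translates of that set, such that $y_j^0(t,z)=0$ whenever $t-r_j(z)\notin E'$. Every deleted term then contributes nothing:

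* The spatial integrals of $y^0$ vanish for every $t$.
* The terms $gy^0_{out}$ and $bu$ vanish for almost every $t$.
* Along a characteristic of family $i$, the function $t-r_j(z(t))$ has derivative $1-\lambda_i/\lambda_j$. If $i\neq j$ and $\Sigma_{ij}\not\equiv0$, this derivative never vanishes. Hence $\Sigma_{ij}y_j^0=0$ almost everywhere on that characteristic.

So $y^0$ also solves the full system, and $Fy^0=Cy^0_{out}$. Thus $\mu$ and $\mu^0$ agree on all null sets. This means that $\mu-\mu^0$ is absolutely continuous, and $\mu_s=\mu^0$. ◁

**Proof of Corollary 2.4:** (i) If $BC=0$, then $A_rA_{r'}=0$ for all $r,r'$. Hence $Z=1+Z_1$, and $\mu^{*k}$ is absolutely continuous for $k\ge2$. The singular part of $W$ is then $\delta+\mu_s$. Fact I(b) gives $Z(\omega)\le\|W\|_\omega<+\infty$ for $\omega>\omega_c$, so $\omega_s\le\omega_c$.

(ii) The atoms are $A_{r_j}=\gamma_jCe_je_j^\top$, and

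$$|A_{r_{j_1}}\cdots A_{r_{j_k}}|=|Ce_{j_1}|\,|C_{j_1j_2}|\cdots|C_{j_{k-1}j_k}|\,\gamma_{j_1}\cdots\gamma_{j_k}.$$

Up to a factor between $n^{-1/2}$ and $1$, $Z_k(\omega)$ is therefore the sum of the entries of $\big(C^{\rm abs}\mathrm{diag}(\gamma_je^{-\omega r_j})\big)^k$. So $Z(\omega)$ is finite exactly when $C^{\rm abs}\mathrm{diag}(\gamma_je^{-\omega r_j})$ has spectral radius less than one. This radius is continuous and non-increasing in $\omega$.

(iii) For $m=1$ we have $Z_k=Z_1^k$. ◁

## 4. Illustrative Examples

**Example 4.1 (cancellation of a reflection).** Let $n=2$ and $\lambda_1>0>\lambda_2$, and let $\Sigma$ have zero diagonal. Take

$$y_1(t,0)=K_0y_2(t,0),\qquad y_2(t,1)=K_1y_1(t,1)+u(t),\qquad Fy=-\sigma y_1(1)+\int_0^1k(s)y(s)ds,$$

with $\sigma K_0\ne0$. Put $r=r_1+r_2$. Formula (2.9) gives

$$\mu_s=-\sigma K_0\sum_{l\ge1}(K_0K_1)^{l-1}\delta_{lr},\qquad\omega_s=\frac1r\ln\big(|K_0K_1|+|\sigma K_0|\big).$$

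The finite-time backstepping law of [7] has $\sigma=K_1$ and $\omega_c=-\infty$. Its emulation works if and only if $|K_0K_1|<1/2$. The guaranteed decay rate tends to the finite value $-r^{-1}\ln(2|K_0K_1|)$ as $T\to0^+$. The threshold $1/2$ is the one found in [1] for small constant delays.

**Example 4.2 (loss of every third sample).** Consider two transport equations with $\lambda_1=1/2$, $\lambda_2=1$ and no source terms. Take $y(t,0)=u(t)$ and

$$Fy=Cy(1),\qquad C=a\begin{pmatrix}-1&1\\-1&-1\end{pmatrix},\qquad a=\frac23.$$

A similar matrix is used in [6]. Here $r_1=2$, $r_2=1$ and $|Cv|^2=\frac89|v|^2$.

With any constant period $h$, the samples eventually satisfy

$$u_k=C(u^1_{k-N_1},u^2_{k-N_2})^\top,\qquad N_j=\lceil r_j/h\rceil,$$

where superscripts denote components. Choose $\vartheta<1$ with $\vartheta^{N_1}\ge8/9$. The quantity $\mathcal E_k:=\sum_j\sum_{l=1}^{N_j}\vartheta^l|u^j_{k-l}|^2$ satisfies $\mathcal E_{k+1}\le\vartheta\mathcal E_k$. So the loop is exponentially stable for every constant period. The same computation with $h=1$, on each progression $t+\mathbb Z$, gives $\omega_c<0$. However, $\rho(C^{\rm abs})=4/3$, so emulation does not work.

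Here the failure can be exhibited on a simple schedule. Let $h=1/(3l+1)$ with $l\ge2$ even, and sample at the times $jh$ with $j\not\equiv1\pmod 3$. Write the sample at $3kh$ as $(-1)^k(\alpha_k,\beta_k)$. Write the second component of the sample at $(3k-1)h$ as $(-1)^k\chi_k$. The loop equations become

$$\alpha_k=a(\alpha_{k-2l-1}+\chi_{k-l}),\qquad\beta_k=a(\alpha_{k-2l-1}-\chi_{k-l}),\qquad\chi_k=a(\alpha_{k-2l-1}+\beta_{k-l-1}).$$

The $3\times3$ determinant shows that there is a nonzero solution proportional to $e^{3hk\nu}$ whenever

$$\frac29e^{-(2+h)\nu}+\frac49e^{-3\nu}+\frac{16}{27}e^{-(4+2h)\nu}=1.$$

The left side decreases to zero. Since $h\le1/7$, at $\nu=1/20$ it is at least $\frac{34}{27}e^{-3/14}>1$. So there is a root $\nu>1/20$.

This solution defines $u$ on the whole real line, and $y_j(t,z)=u^j(t-r_jz)$ solves the closed loop. Its sup-norm grows like $e^{\nu t}$ with $\nu>1/20$, for arbitrarily small $h$ and without measurement errors.

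**Example 4.3 (sampling in both space and time).** The concluding section of [13] asks for designs that use measurements sampled in space as well as time. The transformation in [13] brings the plant of that paper to the form

$$w_t+w_z=0,\qquad w(t,0)=u^1(t)-\int_0^1\tilde k(s)w(t,s)ds,$$

with $\tilde k\in C^1([0,1])$ and $w(t,1)=y(t,1)$. Let $\ell$ solve the Volterra equation

$$\ell(s)+\tilde k(s)+\int_0^s\tilde k(z)\ell(s-z)dz=0.$$

Following the backstepping observer construction of [15], consider the controller

$$\hat w_t+\hat w_z=\ell(1-z)u^2(t),\qquad\hat w(t,0)=u^1(t)-\int_0^1\tilde k(s)\hat w(t,s)ds,$$

$$F(w,\hat w)=\Big(\int_0^1\tilde k(s)\hat w(s)ds,\ w(1)-\hat w(1)\Big)^\top.$$

In continuous time, the invertible substitution

$$w-\hat w=\varepsilon(t,z)+\int_z^1\ell(s-z)\varepsilon(t,s)ds$$

turns the error system into $\varepsilon_t+\varepsilon_z=0$, $\varepsilon(t,0)=0$. Since also $\hat w(t,0)=0$, the whole state vanishes for $t\ge2$. Hence $\omega_c=-\infty$.

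The second column of $B$ and the first row of $C$ are zero, so $BC=0$. By Corollary 2.4(i), every decay rate is achieved on all sufficiently fast schedules. The only measurements used are the numbers $y(\tau_i,1)$.

## 5. Concluding Remarks

For the hyperbolic systems (2.1)–(2.3), and for all linear loops satisfying (H1)–(H3), the worst-case growth rate under fast sampling tends to $\max(\omega_c,\omega_s)$. This decides when emulation works for arbitrary schedules.

Several questions are not settled here. All inputs share one clock, and the schedules have no prescribed minimum gap. Example 4.2 shows that periodic sampling has a different threshold, which we have not determined in general. Theorem 2.2 gives growth of the total variation along a single error-free trajectory, and we do not claim that the amplitude must grow at the same rate. Finally, the existence of sampled-data controllers that are not emulations is a separate problem (see [17]).
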